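\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Enc}{Enc}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator*{\avg}{avg}
\def\eps{\varepsilon}
\def\cP{\mathcal{P}}\def\cR{\mathcal{R}}\def\cG{\mathcal{G}}
\def\cA{\mathcal{A}}\def\cE{\mathcal{E}}
\def\EE{\mathbb{E}}\def\PP{\mathbb{P}}\def\HH{\mathbb{H}}
\def\FF{\mathbb{F}}\def\ZZ{\mathbb{Z}}\def\one{\mathbf{1}}

\title[Estimating the distance to hereditary properties]{Optimal dependence on the Removal Lemma in estimating the distance to hereditary graph properties}
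\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that, in every large graph that is $\eps/2$-far from a hereditary property $\cP$, a $\delta$-fraction of the $M$-vertex induced subgraphs violate $\cP$. We prove that the edit distance to $\cP$ can be estimated within $\eps$ from $\delta^{-2}$ sampled vertices and $\delta^{-3}$ queries, up to factors polynomial in $M$, $1/\eps$ and $\log(1/\delta)$, and that both exponents are best possible. We also show that a bound linear in $1/\delta$ fails even when $\delta$ is the density of a single forbidden graph, which answers a question of Gishboliner, Kushnir and Shapira.
\end{abstract}

\maketitle

\section{Introduction and main results}

A property tester reads a few entries of the adjacency matrix of a large graph and decides, with a small probability of error, whether the graph has a given property or is far from having it. The study of such algorithms goes back to Goldreich, Goldwasser and Ron~\cite{GGR}. This paper deals with the harder task of estimating \emph{how} far the graph is.

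A \emph{graph property} is a class of graphs closed under isomorphism. It is \emph{hereditary} if it is also closed under taking induced subgraphs. All our properties are assumed to contain graphs of every order. For a graph $\Gamma$ on $n$ vertices, let
\[
d_\cP(\Gamma)=\min\bigl\{|E(\Gamma)\triangle E(H)|/n^2\colon H\in\cP,\ V(H)=V(\Gamma)\bigr\},
\]
and call $\Gamma$ \emph{$\eps$-far} from $\cP$ if $d_\cP(\Gamma)\ge\eps$. An algorithm \emph{estimates $d_\cP$ within $\eps$} if, for all sufficiently large $\Gamma$, its output differs from $d_\cP(\Gamma)$ by at most $\eps$ with probability at least $2/3$. The \emph{sample complexity} $s_\cP(\eps)$ is the least $s$ for which this can be done from the subgraph induced by a uniformly random set of $s$ vertices. The \emph{query complexity} $q_\cP(\eps)$ is the least number of adjacency queries, possibly adaptive, that suffice. Relabeling the input at random, as in~\cite{GT}, shows that $q_\cP(\eps)\ge s_\cP(\eps)/2$.

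Fischer and Newman~\cite{FN} showed that these quantities are finite for every testable property. For hereditary properties, the known bounds are expressed through the following result of Alon and Shapira~\cite{AS08}. Here $\ind(F,\Gamma)$ is the probability that a random map $V(F)\to V(\Gamma)$ is an isomorphism onto an induced subgraph.\footnote{In~\cite{HKLLS} the map need not be injective. This changes the density by at most $|V(F)|^2/n$, which is immaterial for large graphs.}

\begin{lemma}[Induced Removal Lemma]\label{lem:removal}
For every hereditary property $\cP$ and every $\eps>0$ there are $M$, $\delta>0$ and $n_0\ge M$ with the following property. Whenever $\Gamma$ has at least $n_0$ vertices and is $\eps$-far from $\cP$, some $F\notin\cP$ on at most $M$ vertices satisfies $\ind(F,\Gamma)\ge\delta$.
\end{lemma}

The lemma yields a tester that samples $O(\max\{n_0,M/\delta\})$ vertices. Hoppen, Kohayakawa, Lang, Lefmann and Stagni~\cite{HKLLS} proved that $s_\cP(\eps)\le\exp\{\poly(\delta^{-M^2},M,\log n_0)\}$, with the parameters taken at $\eps/2$. Fiat and Ron~\cite{FR} found polynomial bounds for several particular properties. Gishboliner, Kushnir and Shapira~\cite{GKS} lowered the general bound to $\exp\{\poly(M/\delta,\log n_0)\}$. They also asked~\cite[Problem~1.2]{GKS} whether complexity $n_0M/\delta$ is always enough, if the parameters may be taken at some $\eps'=\poly(\eps)$. Very recently, Carenini and Seth~\cite{CS} proved that any tester, for any graph property, can be turned into an estimator with a polynomial loss. For hereditary properties this gives a bound $\poly(M/\delta,n_0,1/\eps)$, of unspecified degree.

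We determine the degree in $1/\delta$ for the form of the Removal Lemma in which all forbidden graphs are counted together, as in~\cite[Definition~2.1]{CSY}. Call $(M,\delta,n_0)$, where $n_0\ge M$, a \emph{removal triple} for $\cP$ and $\eps$ if every graph on $n\ge n_0$ vertices that is $\eps$-far from $\cP$ has at least $\delta\binom nM$ vertex sets of size $M$ that induce a graph outside $\cP$. Call the triple \emph{strict} if it satisfies the conclusion of Lemma~\ref{lem:removal}. Every strict triple is a removal triple, so the next theorem applies to the parameters used in~\cite{CS,GKS,HKLLS}.

\begin{theorem}\label{thm:upper}
Let $\cP$ be hereditary, let $0<\eps<1$, and let $(M,\delta,n_0)$ be a removal triple for $\cP$ and $\eps/2$. Then $d_\cP$ can be estimated within $\eps$ from a sample of
\[
s=O\Bigl(\frac{M^{20}}{\eps^{10}}\cdot\frac1{\delta^{2}}\cdot\log^6\frac{2M}{\eps\delta}\Bigr)
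\]
vertices, in all graphs of order at least $\max\{n_0,s\}$. Moreover, it suffices to query $O(M^3\eps^{-6}\delta^{-1}s)$ pairs of the sample, non-adaptively.
\end{theorem}

Thus about $\delta^{-2}$ vertices and $\delta^{-3}$ queries are enough. Neither exponent can be lowered, even if the Removal Lemma is invoked at an arbitrary fixed power of $\eps$.

\begin{theorem}\label{thm:lower}
There are a hereditary property $\cP$ and a sequence $\eps_j\to0$ such that the following holds for every fixed $C\ge1$ and all large $j$. There is a removal triple $(M,\delta,n_0)$ for $\cP$ and $\eps_j^C$ with $M,n_0,1/\eps_j\le\log^{O(1)}(1/\delta)$ and
\[
s_\cP(\eps_j)\ge\frac{\delta^{-2}}{\log^{O(1)}(1/\delta)},\qquad
q_\cP(\eps_j)\ge\frac{\delta^{-3}}{\log^{O(1)}(1/\delta)}.
\]
The implicit constants depend only on $C$.
\end{theorem}

The question in~\cite{GKS} concerns strict triples, for which $\delta$ may be much smaller. A second construction shows that its answer is negative, for samples and hence also for queries.

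\begin{theorem}\label{thm:strict}
There are a hereditary property $\cP$ and a sequence $\eps_j\to0$ such that the following holds for every fixed $C\ge1$ as $j\to\infty$. There is a strict triple $(M,\delta,n_0)$ for $\cP$ and $\eps_j^C$ with $M,n_0,1/\eps_j\le\log(1/\delta)$ and $s_\cP(\eps_j)\ge\delta^{-4/3+o(1)}$.
\end{theorem}

If only strict triples are allowed, the best exponent for the sample complexity therefore lies between $4/3$ and $2$. We have not determined it. We have also made no attempt to optimize the powers of $M$ and $\eps$ in Theorem~\ref{thm:upper}.

Following Carenini and Seth~\cite{CS}, we begin the proof of Theorem~\ref{thm:upper} by replacing membership in $\cP$ with a penalty. They go on to approximate a whole repair by a weak regularity argument. We instead let the sample grow one vertex at a time, attaching each new vertex greedily, in the spirit of Mathieu and Schudy~\cite{MS}. Choosing the neighborhood of one vertex is a Boolean constraint satisfaction problem, whose value is visible on about $1/\delta$ variables (Theorem~\ref{thm:vertex}). The price of a new vertex is therefore described by a graph on about $1/\delta$ vertices, that is, by about $\delta^{-2}$ bits, and so few bits cannot be tailored to a larger sample.

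The lower bounds start from a bipartite graph built from probabilistically checkable proofs and secret sharing (Section~\ref{sec:hard}). Such tools were used to separate testing from tolerant testing for strings by Fischer and Fortnow~\cite{FF} and by Ben-Eliezer, Fischer, Levi and Rothblum~\cite{BFLR}. The main work, done in Sections~\ref{sec:colored} and~\ref{sec:strict}, is to place this graph in a hereditary property that has an efficient Removal Lemma for \emph{all} inputs.

\section{Local problems}\label{sec:local}

Logarithms are natural unless a base is shown. We shall meet two kinds of optimization problems. In a \emph{vertex problem}, a \emph{solution} on $[t]=\{1,\dots,t\}$ is a map $[t]\to\{0,1\}$. In an \emph{edge problem}, it is a graph on $[t]$.

\begin{definition}
Let $k\ge2$ and $\Lambda\ge1$, and let $V$ be a finite set with $|V|\ge k$. A \emph{local problem} on $V$ of \emph{arity} $k$ and \emph{range} $\Lambda$ assigns a cost in $[0,\Lambda]$ to each pair formed by a sequence in $V^k$ and a solution on $[k]$. The cost must not change when the same permutation of $[k]$ is applied to both.
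\end{definition}

Given $x\in V^t$ and a solution on $[t]$, every $k$-subset of $[t]$ receives a cost by restriction. The cost of the solution is the average of these costs, and $\opt(x)$ is the least cost of a solution. For $S\subseteq V$, we define $\opt(S)$ by listing $S$ in any order.

Let $x_1,x_2,\dots$ be independent uniform elements of $V$, and put
\[
\phi_t=\EE\opt(x_1,\dots,x_t)\qquad\text{and}\qquad\theta=k^2\Lambda/|V|.
\]
Given $x_1,\dots,x_t$, fix an optimal solution. For $v\in V$, let $\beta_t(v)$ be the least average cost of the $k$-sets containing $t+1$, over all extensions of this solution to the sequence $(x_1,\dots,x_t,v)$.

\begin{lemma}\label{lem:grow}
Every local problem has the following properties.
\begin{enumerate}[(a)]
\item For $t\ge k$ we have $\phi_t\le\opt(V)+\theta$. If $t\le|V|$ and $S$ is a uniformly random $t$-subset of $V$, then $\phi_t\le\EE\opt(S)+\theta$.
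\item Let $s\ge k$. If $\gamma_t\ge0$ and $\EE\beta_t(x_{t+1})\le\phi_t+\gamma_t$ for all $t\ge s$, then
\[
\opt(V)\le\phi_s+\theta+k\sum_{t\ge s}\gamma_t/t.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part of (a), let $S=V$. For the second, obtain $S$ by adding random elements to $\{x_1,\dots,x_t\}$. Pull an optimal solution for $S$ back to $[t]$; in an edge problem, leave positions with equal entries non-adjacent. A fixed $k$-set of positions has a repeated entry with probability at most $k^2/|V|$. If it has none, its entries form a uniform $k$-subset of $S$. This proves (a).

A fraction $k/(t+1)$ of the $k$-subsets of $[t+1]$ contain $t+1$. Hence
\[
\phi_{t+1}\le\phi_t+\frac k{t+1}\bigl(\EE\beta_t(x_{t+1})-\phi_t\bigr)\le\phi_t+\frac{k\gamma_t}t.
\]
It remains to check that $\liminf\phi_t\ge\opt(V)-\theta$. Let $n=|V|$. As $t\to\infty$, with probability $1-o(1)$ every element of $V$ occurs $(1+o(1))t/n$ times. Choose one occurrence of each element at random and restrict an optimal solution to these positions. The expected cost of the restriction is at most
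\[
(1+o(1))\frac{n^k}{n(n-1)\cdots(n-k+1)}\opt(x_1,\dots,x_t).
\]
Therefore $\liminf\phi_t\ge(1-k^2/n)\opt(V)\ge\opt(V)-\theta$.
\end{proof}

To verify the hypothesis of (b), we use a version of the sample compression bound of Littlestone and Warmuth~\cite{LW}. For a sequence $I\in[t]^a$, we write $x_I$ for the corresponding sequence of sample points, and $i\notin I$ if $i$ is not an entry of $I$. The symbols $\EE_v$ and $\PP_v$ refer to a uniform $v\in V$.

\begin{lemma}\label{lem:compress}
Let $t\ge3$, $a\ge1$ and $0<\eta\le1$. For every $w\in V^a$, let $\cG_w$ be a family of at most $G$ functions $V\to[0,1]$. Then there is a random variable $\Delta=\Delta(x_1,\dots,x_t)\ge0$ with $\EE\Delta\le(3a\log t+\log G)/(\eta t)$ such that
\[
(1-\eta)\EE_v g(v)\le\frac1t\sum_{i\notin I}g(x_i)+\Delta\qquad\text{for all $I\in[t]^a$ and $g\in\cG_{x_I}$.}
\]
\end{lemma}

\begin{proof}
By convexity, $\EE_ve^{-\eta g(v)}\le1-(1-e^{-\eta})\EE_vg(v)\le e^{-\eta(1-\eta)\EE_vg(v)}$. So, conditionally on $x_I$, the sum $W_{I,g}=\sum_{i\notin I}\bigl((1-\eta)\EE_vg(v)-g(x_i)\bigr)$ satisfies $\EE e^{\eta W_{I,g}}\le1$. Let $W$ be the maximum of $0$ and all these sums. Jensen's inequality gives $\eta\,\EE W\le\log(t^aG+1)$, and we may take $\Delta=(W+a)/t$.
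\end{proof}

We now come to the main result of this section. Additive sampling theorems for constraint satisfaction, such as those of~\cite{AFKK,BW,BCCFM}, call for at least of order $\Lambda^2$ variables to achieve constant error. When the optimum is bounded, about $\Lambda$ variables are enough. For testing satisfiability, almost linear bounds are due to Sohler~\cite{Sohler} and to Blais and Seth~\cite{BlS}.

\begin{theorem}\label{thm:vertex}
Consider a vertex problem with $\opt(V)\le2$ and $\theta\le1$, and let $\eta_t=(k\Lambda\log^3t/t)^{1/4}$. Then $\opt(V)\le\phi_b+\theta+O(k\eta_b)$ for every $b\ge k$.
\end{theorem}

\begin{proof}
We may assume that $\eta_b\le1/2$. Fix $t\ge b$, and write $\eta=\eta_t$ and $\beta=\beta_t$. Then $1/t\le\eta\le1/2$ and $t\ge16k\Lambda$. Let $r$ be the optimal solution fixed for $x=(x_1,\dots,x_t)$. For $v\in V$ and $c\in\{0,1\}$, let $h(v,c)$ be the average cost of $J\cup\{t+1\}$ over the $(k-1)$-sets $J\subseteq[t]$, when position $t+1$ has entry $v$ and value $c$. Thus $\beta(v)=\min_ch(v,c)$. Taking $v=x_i$ and $c=r(i)$, and treating the sets $J\ni i$ separately, we get
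\begin{equation}\label{eq:insample}
\frac1t\sum_{i=1}^t\beta(x_i)\le\opt(x)+\frac{k\Lambda}t\le\opt(x)+\eta.
\end{equation}

We compress each level set of $\beta$ separately; the higher the level, the shorter its description. Fix $y\in[\eta,\Lambda]$ and let $m=\lceil24\Lambda\log t/(\eta^2y)\rceil$. Let $\hat h(v,c)$ be the average defining $h(v,c)$, taken over $m$ independent random sets $J$ only. Let $g(v)$ be the indicator of $\min_c\hat h(v,c)\ge y$. By the multiplicative Chernoff bounds,
\[
\PP(g(v)=0)\le2t^{-3}\ \text{ if }\beta(v)\ge(1+\eta)y,\qquad
\PP(g(v)=1)\le t^{-3}\ \text{ if }\beta(v)\le(1-\eta)y.
\]
The function $g$ is determined by the entries of $x$ and the values of $r$ at $a=m(k-1)$ positions. Apply Lemma~\ref{lem:compress} with $G=2^a$ and average over the random sets. This gives
\[
(1-\eta)\PP_v\bigl(\beta(v)\ge(1+\eta)y\bigr)\le\frac1t\bigl|\{i\colon\beta(x_i)>(1-\eta)y\}\bigr|+3t^{-3}+\Delta_y,
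\]
where $\EE\Delta_y=O(k\Lambda\log^2t/(\eta^3ty))$. Since $\Lambda/\eta\le t^2$, we have $\int_\eta^\Lambda\EE\Delta_y\,dy=O(\eta)$. Now take expectations, integrate over $y\in[\eta,\Lambda]$ and use~\eqref{eq:insample}. We obtain
\[
\frac{1-\eta}{1+\eta}\,\EE\beta(x_{t+1})\le\frac{\phi_t}{1-\eta}+O(\eta).
\]
Lemma~\ref{lem:grow}(a) gives $\phi_t\le3$, so $\EE\beta_t(x_{t+1})\le\phi_t+O(\eta_t)$. As $\sum_{t\ge b}\eta_t/t=O(\eta_b)$, Lemma~\ref{lem:grow}(b) completes the proof.
\end{proof}

\section{A quadratic sample suffices}\label{sec:upper}

Fix $\cP$, $\eps$ and $(M,\delta,n_0)$ as in Theorem~\ref{thm:upper}. Put $k=\max\{M,3\}$, $\Lambda=1/\delta$ and $\lambda=\Lambda/2$. For graphs $G$ and $H$ on the same $t\ge k$ vertices, let $\bar d(G,H)=|E(G)\triangle E(H)|/(t(t-1))$, and let $\bar d_\cP(G)=\min_{H\in\cP}\bar d(G,H)$. Let $\nu(H)$ be the fraction of $k$-sets that induce in $H$ a graph outside $\cP$. The \emph{penalized distance} of $G$ is
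\[
z(G)=\min_H\bigl\{\bar d(G,H)+\lambda\nu(H)\bigr\}.
\]
Since $\cP$ is hereditary, $z(G)\le\bar d_\cP(G)\le1/2$. A graph $H$ on at least $n_0$ vertices has either $\lambda\nu(H)\ge1/2$ or $d_\cP(H)<\eps/2$. Consequently,
\begin{equation}\label{eq:penalty}
z(\Gamma)\ge d_\cP(\Gamma)-\eps/2\qquad\text{if }|V(\Gamma)|\ge n_0.
\end{equation}

Our first lemma says that sampling hardly decreases $z$. The second says that most of the sample need not be read. Let $\zeta_t=(\Lambda^2\log^6t/t)^{1/10}$.

\begin{lemma}\label{lem:sample}
Suppose that $k\le s\le|V(\Gamma)|$ and $k\zeta_s\le1/2$. Then a uniformly random $s$-set $S$ satisfies $\EE z(\Gamma[S])\ge z(\Gamma)-O(k^2\zeta_s)$.
\end{lemma}

\begin{lemma}\label{lem:rows}
For $0<\eta<1$ there is $b=O(k^3\Lambda\eta^{-6})$ such that the following holds for $s\ge k\Lambda b/\eta$. Some randomized algorithm, given an $s$-vertex graph $G$, chooses $b$ vertices in advance, reads the pairs that meet them, and outputs a number whose expected distance from the interval $[z(G),\bar d_\cP(G)]$ is $O(\eta)$.
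\end{lemma}

We first deduce the upper bounds.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If the constant in $s$ is large, then $k^2\zeta_s$ is a small multiple of $\eps$. Let $G=\Gamma[S]$ be the sample. By Lemma~\ref{lem:sample} and~\eqref{eq:penalty}, we have $\EE z(G)\ge d_\cP(\Gamma)-0.6\eps$. Restricting an optimal repair of $\Gamma$ to $S$ gives $\EE\bar d_\cP(G)\le\bar d_\cP(\Gamma)\le d_\cP(\Gamma)+0.1\eps$. Both $z(G)$ and $\bar d_\cP(G)$ change by at most $1/s$ when one vertex of $S$ is replaced. By Azuma's inequality, with probability at least $0.9$,
\[
d_\cP(\Gamma)-0.7\eps\le z(G)\le\bar d_\cP(G)\le d_\cP(\Gamma)+0.2\eps.
\]
Apply Lemma~\ref{lem:rows} to $G$, with $\eta$ a small constant multiple of $\eps$. It makes at most $bs$ queries. By Markov's inequality, its output lies within $0.3\eps$ of $[z(G),\bar d_\cP(G)]$ with probability at least $0.9$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
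Let $V=V(\Gamma)$. For $x\in V^t$, let $\Gamma[x]$ be the graph on $[t]$ in which $ij$ is an edge if $x_ix_j\in E(\Gamma)$. Give $x\in V^k$ and a graph $H$ on $[k]$ the cost $\bar d(\Gamma[x],H)+\lambda\nu(H)$. This is an edge problem of range $\Lambda$, and $\opt(x)=z(\Gamma[x])$ for sequences $x$ of any length $t\ge k$. We shall prove that
\begin{equation}\label{eq:step}
\EE\beta_t(x_{t+1})\le\phi_t+O(k\zeta_t)\qquad\text{for all }t\ge s.
\end{equation}
The lemma then follows from Lemma~\ref{lem:grow}, because $\theta\le\zeta_s$ and $\sum_{t\ge s}\zeta_t/t=O(\zeta_s)$.

Fix $t\ge s$, and put $\zeta=\zeta_t\le\zeta_s$, $b=\lceil k\zeta\sqrt t\,\rceil$ and $\eta=b/\sqrt t$. Then $b\ge\max\{k,\log t\}$ and $\eta\le2k\zeta\le1$. Let $H$ be the optimal solution fixed for $x=(x_1,\dots,x_t)$. For each $v\in V$ we define a vertex problem $\Pi_v$ on the set $[t]$, of arity $k-1$ and range $\Lambda$. A sequence with a repeated entry has cost $0$. A sequence listing a set $J$, with given values, has the cost of $J\cup\{t+1\}$ in the edge problem, where position $t+1$ has entry $v$ and $H$ is extended by joining $t+1$ to the members of $J$ with value $1$. The optimum of $\Pi_v$ on the whole set $[t]$ is $\beta_t(v)$. For $I\in[t]^b$, let $\beta_I(v)$ be its optimum on the sequence $I$, and let $R_I=\max_v\beta_I(v)$. Below, $I$ is uniformly random.

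Choose $i_0\in[t]$ such that at most a fraction $\nu(H)$ of the $k$-sets containing $i_0$ induce a graph outside $\cP$. Give the value $1$ exactly to the neighbors of $i_0$ in $H$. Whatever $v$ is, a set $J$ then costs at most $1/2$, plus $\lambda$ if $i_0\in J$ or $H[J\cup\{i_0\}]\notin\cP$. Since $\lambda\nu(H)\le1/2$ and $\lambda k/t\le1$, we conclude that
\[
\beta_t(v)\le2\qquad\text{and}\qquad\EE_IR_I\le2.
\]
Moreover, $k^2\Lambda/t\le\zeta$ and $k\Lambda\log^3b/b\le\zeta^4$. Theorem~\ref{thm:vertex}, applied to $\Pi_v$, therefore gives
\begin{equation}\label{eq:a}
\beta_t(v)\le\EE_I\beta_I(v)+O(k\zeta).
\end{equation}

For $i\notin I$, we may bound $\beta_I(x_i)$ by giving the value $1$ to the neighbors of $i$ in $H$. When $i$ and $k-1$ fixed entries of $I$ are random and distinct, they form a uniform $k$-subset of $[t]$. As costs are non-negative, it follows that
\begin{equation}\label{eq:b}
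\EE_I\frac1t\sum_{i\notin I}\beta_I(x_i)\le\opt(x).
\end{equation}

Finally, the function $\beta_I$ is determined by $x_I$, together with the knowledge of which entries of $I$ are equal and which are adjacent in $H$. Given $x_I$, this leaves at most $3^{b^2}$ possibilities. Apply Lemma~\ref{lem:compress} to the functions $\beta_I/R_I$, where $0/0=0$. For every $I$ we get
\begin{equation}\label{eq:c}
(1-\eta)\EE_v\beta_I(v)\le\frac1t\sum_{i\notin I}\beta_I(x_i)+R_I\Delta,\qquad\text{where }\EE\Delta=O\Bigl(\frac{b^2}{\eta t}\Bigr)=O(\eta).
\end{equation}
Together, \eqref{eq:a}, \eqref{eq:b} and~\eqref{eq:c} show that $\EE_v\beta_t(v)\le\opt(x)+2\eta+2\Delta+O(k\zeta)$. Taking expectations proves~\eqref{eq:step}.
\end{proof}

The proof of Lemma~\ref{lem:rows} removes correlations by conditioning, a method known from the rounding of convex relaxations~\cite{MR,RT}. We write $\HH$ for entropy and $\KL$ for relative entropy. The variational inequality $\EE_Pf\le\KL(P\|Q)+\log\EE_Qe^f$ implies that, for every event $\cA$,
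\begin{equation}\label{eq:KL}
P(\cA)\le2Q(\cA)+\KL(P\|Q),\qquad\text{and}\qquad Q(\cA)\le\KL(P\|Q)\ \text{ if }P(\cA)=0.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:rows}]
Put $a_0=\lceil k^3\Lambda/\eta^2\rceil$, $m=\lceil a_0/\eta^2\rceil$ and $b=\lceil m/\eta^2\rceil$. If outputs are rounded to multiples of $\eta$ in $[0,1]$, there are only finitely many deterministic algorithms. By the minimax theorem, it suffices to treat a random graph $G$ on $[s]$ whose distribution is known. After a random relabeling, this distribution is invariant under permutations of $[s]$.

Let $G_e$ be the indicator that the pair $e$ is an edge. Let $Y_j$ list the values $G_e$ on the pairs that meet $[j]$, and let $g(j)=\HH(G_e\mid Y_j)$ for a pair $e$ disjoint from $[j]$. The function $g$ is non-increasing, with values in $[0,1]$. By averaging, some $j<b$ satisfies $g(j)-g(j+l)\le3l/b$ for both $l=k$ and $l=m$. Set $Y=Y_j$ and $q_e=\PP(G_e=1\mid Y)$. Let $K$ be disjoint from $[j]$ and of size $l\in\{k,m\}$. Every pair in $K$ other than $e$ meets $K\setminus e$, so the chain rule gives $\HH(G[K]\mid Y)\ge\binom l2g(j+l)$. Hence
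\begin{equation}\label{eq:TC}
\sum_{e\subseteq K}\HH(G_e\mid Y)-\HH(G[K]\mid Y)\le\binom l2\frac{3l}b.
\end{equation}
The left side is the expected relative entropy of the law of $G[K]$ given $Y$ with respect to the product of its marginals.

Suppose that $|K|=m$, that $X$ is a random variable with $\HH(X)\le2a_0m$, and that each $X_e$ is a function of $X$. The mutual informations of $G_e$ and $X$ given $Y$, summed over $e\subseteq K$, amount to at most $\HH(X)$ plus the left side of~\eqref{eq:TC}. This is $O(\eta^2m^2)$, so Pinsker's inequality yields
\begin{equation}\label{eq:fewbits}
\avg_{e\subseteq K}\EE\bigl|\PP(G_e=1\mid Y,X_e)-q_e\bigr|=O(\eta).
\end{equation}

For a vector $p$ of edge probabilities on $[s]$, let $\nu(p)$ be the expectation of $\nu$ for the corresponding random graph with independent edges. The algorithm outputs
\[
\hat z=\min_p\Bigl\{\frac12\avg_e|p_e-q_e|+\frac\lambda\eta\,\nu(p)\Bigr\}.
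\]
This is a function of $Y$ with values in $[0,1/2]$.

We first show that $\EE(z(G)-\hat z)_+=O(\eta)$. Let $\cE$ be the event $z(G)>\hat z$, and let $p=p(Y)$ attain the minimum, so that $\lambda\nu(p)\le\eta$. Obtain $H$ from $G$ by treating the pairs independently. If $p_e<q_e$, delete $e$ with probability $1-p_e/q_e$. If $p_e>q_e$, add $e$ with probability $(p_e-q_e)/(1-q_e)$. This procedure maps the product measure with marginals $q_e$ to the one with marginals $p_e$, and it does not increase relative entropy. By~\eqref{eq:KL} and~\eqref{eq:TC},
\[
\lambda\,\EE\nu(H)\le\lambda\bigl(2\,\EE\nu(p)+2k^3/b+kb/s\bigr)=O(\eta),
\]
where the last term accounts for the $k$-sets meeting $[j]$. Given $Y$ and $\one_\cE$, the pair $e$ is changed with probability at most $|p_e-q_e|+|\PP(G_e=1\mid Y,\one_\cE)-q_e|$. Now~\eqref{eq:fewbits}, with $X=\one_\cE$, gives
\[
\EE[\one_\cE z(G)]\le\EE\bigl[\one_\cE(\bar d(G,H)+\lambda\nu(H))\bigr]\le\EE[\one_\cE\hat z]+O(\eta).
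\]

Next we show that $\EE(\hat z-\bar d_\cP(G))_+=O(\eta)$. This time let $\cE$ be the event $\hat z>\bar d_\cP(G)$, let $Y'=(Y,\one_\cE)$, and let $H\in\cP$ be a graph closest to $G$. For a set $A$ and a pair $e$ disjoint from it, let $H_{A,e}$ list the values of $H$ on all pairs in $A\cup e$ except $e$. Let $h(a)$ be the average of $\HH(H_e\mid Y',H_{A,e})$ over all such $A$ and $e$ with $|A|=a$. As $h$ is non-increasing, some $a<a_0$ has $h(a)-h(a+k)\le k/a_0$. Choose a random $a$-set $A$. Put $p_e=\PP(H_e=1\mid Y',H_{A,e})$ if $e$ is disjoint from $A$, and $p_e=0$ otherwise.

For $K$ disjoint from $A$, let $W_K$ list the values of $H$ on the pairs in $A\cup K$ that meet $A$. If $|K|=k$, the expected relative entropy of the law of $H[K]$ given $(Y',W_K)$, with respect to the product measure with marginals $p_e$, is
\[
\sum_{e\subseteq K}\HH(H_e\mid Y',H_{A,e})-\HH(H[K]\mid Y',W_K).
\]
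By the chain rule, its average over $A$ and $K$ is at most $\binom k2(h(a)-h(a+k))\le k^3/a_0$. Since $H[K]$ always lies in $\cP$, the second part of~\eqref{eq:KL} gives $\EE\nu(p)\le k^3/a_0+ka_0/s=O(\eta^2/\Lambda)$.

Let $q'_e=\PP(G_e=1\mid Y',H_{A,e})$. Then $|p_e-q'_e|\le\PP(G_e\ne H_e\mid Y',H_{A,e})$. Apply~\eqref{eq:fewbits} to the $m$-sets $K$ disjoint from $A\cup[j]$, with $X=(\one_\cE,W_K)$. It shows that $\EE|q'_e-q_e|=O(\eta)$ on average over the pairs disjoint from $A\cup[j]$. The other pairs form a fraction $O(\eta)$ of all pairs. Using this $p$ in the definition of $\hat z$, we obtain $\EE[\one_\cE\hat z]\le\EE[\one_\cE\bar d(G,H)]+O(\eta)$, as required.
\end{proof}

\section{A hard bipartite graph}\label{sec:hard}

We use the short assignment testers of Dinur~\cite{Dinur}, which build on work of Ben-Sasson and Sudan~\cite{BeS}; see also~\cite{GM}.

\begin{theorem}[Dinur]\label{thm:dinur}
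There are a finite alphabet $\Sigma$ and a constant $c>0$ such that the following holds. For every Boolean circuit of size $S$ there is a list of at most $S\log^{O(1)}S$ constraints, each on two variables, where a variable is either an input bit or an auxiliary variable with values in $\Sigma$. Every accepted input extends to an assignment that satisfies all the constraints. If an input has relative Hamming distance at least $\alpha$ from every accepted input, then all its extensions violate at least a fraction $c\alpha$ of the constraints.
\end{theorem}

Let $p$ be a large prime and let $l=\lceil\log_2p\rceil$. In this section, a \emph{polynomial} is one of degree less than $p/2$ over $\FF_p$. Encode the elements of $\FF_p$ by a binary code of constant relative distance whose length is a constant integer multiple of $l$. For a polynomial $f$, let $\Enc(f)$ be the concatenation of the codewords of $f(3),\dots,f(p-1)$. Distinct polynomials have encodings at relative distance $\Omega(1)$. For $i\in\FF_p$, let $\Rep(i)$ be the string of the same length in which the $l$ binary digits of $i$ are repeated equally often. By fast interpolation and evaluation~\cite[Chapter~10]{GG}, a circuit of size $p\,l^{O(1)}$ accepts exactly the inputs
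\[
\bigl(\Enc(f),\,\Enc(g),\,\Rep(g(0))\bigr)\qquad\text{with}\qquad f(g(1))=g(2).
\]
Apply Theorem~\ref{thm:dinur} to it. In the last third of the input, merge the variables meant to carry the same digit. This produces $l$ \emph{label variables}.

Let $m$ be large in terms of $p$, and divisible by whatever is needed below. We create $m$ \emph{cells} of each of four \emph{kinds}. The cells of kind $0$ are distributed evenly among the constraints. Each comes with a cell of kind $1$ and a cell of kind $2$, attached to the first and to the second variable of its constraint. The cells of kind $3$ are distributed evenly among the input positions, and are attached to the variables at these positions. A \emph{column} is a cell together with a value. For kind $0$, this is a pair of values satisfying the constraint; otherwise it is a value of the variable. Two columns \emph{conflict} in the following cases:
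\begin{itemize}
\item both are of kind $0$, with the same constraint and different values;
\item neither is of kind $0$, and they have the same variable and different values;
\item they are of kinds $0$ and $\iota\in\{1,2\}$, the variable of the second is the $\iota$th variable of the constraint of the first, and they disagree on its value.
\end{itemize}

There are $2m$ \emph{rows}, each with a \emph{label} in $\FF_p$. Of these, $m$ are \emph{masters}, with $m/p$ for each label, and $m$ are \emph{probes}. Choose independent functions $\psi_i\colon\FF_p\to\FF_p$ for $i\in\FF_p$. In the \emph{low case} they are uniformly random polynomials, and in the \emph{high case} they are uniformly random functions. Each probe independently picks a uniform pair $(i,y)\in\FF_p^2$, and then a uniform polynomial $g$ with $(g(0),g(1),g(2))=(i,y,\psi_i(y))$. Its label is $i$. A probe and a master \emph{conflict} if they have the same label.

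We define a bipartite graph $D$ between rows and columns, which we identify with its edge set. A master is joined to the columns of kind $3$ in the first third of the input. A probe is joined to all columns, except those of kind $3$ in the second third whose value contradicts $\Enc(g)$. Neither $|D|$ nor the number $T=\Theta(m)$ of vertices depends on the random choices.

Call $D'\subseteq D$ \emph{admissible} if no two conflicting vertices have a common neighbor in $D'$. The \emph{deficit} of a probe in $D'$ is $4m$ minus its degree, and that of a master is $m/3$ minus its degree. The deficits add up to $A-|D'|$, where $A=13m^2/3$. A row with a conflict-free neighborhood has at most one neighbor in each cell, so its deficit is non-negative. A probe \emph{displays} $i$ if, for every label variable, it has a neighbor of kind $3$ that gives this variable the corresponding digit of $i$.

\begin{lemma}\label{lem:hard}
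There is a constant $\gamma>0$ such that the following hold for large $p$, and $m$ large in terms of $p$.
\begin{enumerate}[(a)]
\item A probe with a conflict-free neighborhood in $D'\subseteq D$ and deficit at most $\gamma m/l$ displays its label, and no other.
\item In the low case, some admissible $D'$ has $A$ edges.
\item In the high case, with probability at least $0.99$, every admissible $D'$ has at most $A-\gamma m^2$ edges.
\item For each of the following observations, the distributions in the two cases are at total variation distance $o(1)$ as $p\to\infty$: the neighborhoods of any $p^2/100$ fixed probes together with the labels of all probes; the answers to any $p^3/400$ adaptive queries to $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a probe with a conflict-free neighborhood and deficit at most $\alpha m$. Its neighbors of kinds $1$, $2$ and $3$ give consistent values to some variables; complete this assignment arbitrarily. If a cell of kind $0$ and its two companions all contain neighbors, then their constraint is satisfied. So at most a fraction $\alpha$ of the constraints are violated, and the input is within relative distance $O(\alpha)$ of an accepted one. Its second third is within relative distance $3\alpha$ of $\Enc(g)$. Hence, if $\alpha$ is at most a small constant $\alpha_0$, the accepted input is $(\Enc(f),\Enc(g),\Rep(i))$ for some polynomial $f$ with $f(y)=\psi_i(y)$. All but $O(\alpha m)$ cells of kind $3$ contain a neighbor that agrees with this input. Each label variable has $m/(3l)$ such cells, which proves (a).

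For (b), let each probe follow a satisfying assignment that extends $(\Enc(\psi_i),\Enc(g),\Rep(i))$. Let each master of label $i$ keep the columns that disagree with $\Enc(\psi_i)$.

In the high case, the probability that some $\psi_i$ agrees with a polynomial at $3p/4$ or more points is at most $p\cdot p^{(p+1)/2}\,2^p\,p^{-3p/4}=o(1)$. With probability at least $0.99$, this does not happen and every pair $(i,y)$ is picked by at least $m/(2p^2)$ probes. Assume this, let $\gamma\le\alpha_0/100$, and suppose that an admissible $D'$ has more than $A-\gamma m^2$ edges. Then all but $m/100$ rows are \emph{good}, meaning that their deficit is at most $\alpha_0m$. So some label $i$ has a good master, and has good probes for at least $3p/4$ values of $y$. Each of these probes disagrees with the master in all but $O(\alpha_0m)$ cells of the first third. If $\alpha_0$ is small, the probes must therefore all have the same polynomial $f$. Then $f$ agrees with $\psi_i$ at $3p/4$ points, a contradiction. This proves (c).

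For (d), recall that the values of a random polynomial at fewer than $p/2$ points are independent and uniform. With probability $1-o(1)$, no label occurs $p/2$ or more times among $p^2/100$ independent uniform labels. On this event, the values $\psi_i(y)$ held by the observed probes have the same distribution in both cases. This settles the first observation.

A query to $D$ reveals at most one of the values $g(3),\dots,g(p-1)$ of one probe. The first $p/4$ values revealed for a probe are uniform, and independent of its triple $(g(0),g(1),g(2))$. As soon as a probe is queried more than $p/4$ times, hand its polynomial $g$ to the algorithm. This happens at most $p^2/100$ times, and each time $(i,y)$ is uniform and independent of everything seen before. So the previous argument applies again.
\end{proof}

Let us record two features of the conflicts. The \emph{sort} of a column is its kind together with its value, and the sort of a row is `master' or `probe'. There are $r=O(1)$ sorts, and no two vertices of the same sort conflict. Furthermore, there is an increasing function $N=N(p)=p\,l^{O(1)}$, with $N\ge p$, that bounds the number of triples (kind, constraint or variable, value). The conflicts between any two sorts form a vertex-disjoint union of at most $N$ complete bipartite graphs.

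\section{Colored properties}\label{sec:colored}

It is convenient to describe our properties using vertex colors, and to remove the colors afterwards. A \emph{system} $\cR$ consists of a finite set of colors and a family of vertex-colored graphs, called \emph{patterns}. In a graph some of whose vertices are colored, a \emph{violation} is a set of colored vertices that induces a pattern.

\begin{definition}
A system is \emph{$(\eps,k,\delta)$-repairable} if the following holds for every partly colored graph, on $n$ vertices say. If $k$ independent uniform vertices include a violation with probability less than $\delta$, then all violations can be removed by uncoloring at most $\eps n$ vertices and editing at most $\eps n^2$ pairs.
\end{definition}

This property persists if $k$ is increased or $\delta$ is decreased. When verifying it, we call $|X|/n^a$ the \emph{measure} of a set $X$ of $a$-tuples of vertices. The hypothesis implies that, for each $a\le k$, the $a$-tuples that include a violation have measure less than $\delta$.

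Let $\cR_1,\cR_2,\dots$ be systems. Suppose that, for some constant $\chi$ and all $j$, every colored graph without violations of $\cR_j$ splits into $\chi$ independent sets. Choose odd integers $5\le L_1<L_2<\cdots$. For $L=L_j$ and $i\in\ZZ_L$, put $\sigma_i=\ZZ_L\setminus\{i-1,i+1\}$. Fix a surjection $\kappa_j$ from the subsets of $\ZZ_L$ other than $\emptyset$ and the $\sigma_i$ onto the colors of $\cR_j$, invariant under the symmetries of the cycle $C_L$. For this it suffices that $L_j$ is a large constant times the logarithm of the number of colors, and we shall always take $L_j$ of this order.

A \emph{$j$-layout} of a graph assigns a set $\sigma(v)\subseteq\ZZ_{L_j}$ to each vertex so that
\begin{enumerate}[(L1)]
\item the vertices with $\sigma(v)=\emptyset$ are isolated;
\item if $\sigma(v)=\sigma_i$ and $w\ne v$, then $vw$ is an edge if and only if $i\in\sigma(w)$;
\item the remaining vertices, colored by $\kappa_j(\sigma(v))$, contain no violation of $\cR_j$.
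\end{enumerate}
Let $\cP_0$ consist of the graphs that split into $\chi$ independent sets and two cliques. The property $\cP$ \emph{generated} by the systems consists of $\cP_0$ and all graphs that have a $j$-layout for some $j$. It is hereditary.

A \emph{$j$-frame} $\Phi$ is an induced subgraph formed by disjoint cliques $\Phi_i$, $i\in\ZZ_{L_j}$, of size $2\chi+1$, with no edges between consecutive cliques and all edges between the other cliques. For $v\notin\Phi$, let $\sigma^\Phi(v)$ be the set of those $i$ for which $v$ is adjacent to most of $\Phi_i$.

\begin{fact}\label{fact:frame}
If $H\in\cP$ contains a $j$-frame $\Phi$, then $\sigma^\Phi$ is a $j$-layout of $H-\Phi$.
\end{fact}

\begin{proof}
Let $L=L_j$. Each $\Phi_i$ has at least $\chi+1$ vertices outside any $\chi$ independent sets. A transversal of the $\Phi_i$ induces the complement of $C_L$, which two cliques cannot cover. So $H\notin\cP_0$, and $H$ has a $j'$-layout $\sigma$ for some $j'$. Moreover, most vertices of each $\Phi_i$ receive sets of the form $\sigma_{i'}$. Take a transversal of such vertices. As $C_L$ has no twins, they receive distinct sets, and we get an induced embedding of $C_L$ into $C_{L_{j'}}$. Hence $j'=j$, and the embedding is a symmetry of $C_L$. Exchanging one vertex at a time shows that this symmetry does not depend on the transversal. After composing $\sigma$ with its inverse, most vertices of $\Phi_i$ receive $\sigma_i$. By (L2), $\sigma^\Phi=\sigma$ outside $\Phi$.
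\end{proof}

Let $G$ be a graph colored with the colors of $\cR_j$. Fix a preimage under $\kappa_j$ of every color, and let $\sigma(v)$ be the preimage of the color of $v$. For each $i$, add $U$ new vertices with the set $\sigma_i$, and join them as (L2) prescribes. We denote the resulting uncolored graph by $\Gamma(G,U)$. If $G$ has no violation, then $\Gamma(G,U)\in\cP$.

\begin{lemma}\label{lem:compile}
Let $\cP$ be generated as above. For $0<\eps<1$ there is $M_0=\poly(1/\eps)$ such that the following hold.
\begin{enumerate}[(a)]
\item Let $k\ge2$ and $\delta\le\eps/8$, and suppose that every $\cR_j$ with $L_j\le M_0$ is $(\eps/8,k,\delta)$-repairable. Put $n_0=\lceil8M_0^2/\eps\rceil+k$. Then $(M_0+k,\delta/4,n_0)$ is a removal triple for $\cP$ and $\eps$.
\item If, in addition, each of these systems has $L_j\le L$ and at most $R$ patterns, then $(M_0+k,\delta',n_0)$ is a strict triple, where $\delta'=\delta R^{-1}2^{-O(M_0^2+kL+k\log k)}$.
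\item Suppose that $H\in\cP$ differs from $\Gamma(G,U)$ in at most $e$ pairs, where $e/U^2$ is below a small constant and $U\ge2\chi+1$. Then $H[V(G)]$, with the colors of $G$, has no violation after $O(e/U)$ vertices are deleted.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ have $n\ge n_0$ vertices and be $\eps$-far from $\cP$, and hence from $\cP_0$. Membership in $\cP_0$ is the satisfiability of one constraint per pair of vertices, over an alphabet of size $\chi+2$. By a theorem of Alon and Shapira~\cite{AS03}, a random set of $\poly(1/\eps)$ vertices therefore induces a graph outside $\cP_0$ with probability at least $2/3$. Take $M_0$ to be $3(2\chi+1)$ times this size. By Markov's inequality, with probability at least $1/2$ a random $M_0$-set contains $2\chi+1$ disjoint subsets that induce graphs outside $\cP_0$.

Suppose that such an $M_0$-set induces a graph in $\cP$. This graph has a $j$-layout, and deleting all vertices with any one set $\sigma_i$ leaves a member of $\cP_0$. So every $\sigma_i$ occurs at least $2\chi+1$ times, and the graph contains a $j$-frame. In particular, $L_j\le M_0$.

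Now fix any $j$-frame $\Phi$ of $\Gamma$ on at most $M_0$ vertices, and color $v\notin\Phi$ by $\kappa_j(\sigma^\Phi(v))$ whenever this is defined. Call a pair outside $\Phi$ \emph{bad} if it breaks (L1) or (L2) for $\sigma^\Phi$. We claim that $k$ independent vertices include a bad pair or a violation with probability at least $\delta$. Otherwise, correct the bad pairs and repair the graph on the colored vertices. Then isolate the vertices of $\Phi$ and those uncolored by the repair, and give them the set $\emptyset$. Fewer than $\eps n^2$ edits have produced a graph with a $j$-layout, which is impossible. By Fact~\ref{fact:frame}, the union of $\Phi$ with a bad pair or a violation induces a graph outside $\cP$.

Choose $M_0+k$ independent vertices. The first $M_0$ are distinct with probability at least $1/2$. So, with probability at least $\delta/4$, they are distinct and one of two things happens. Either they induce a graph outside $\cP$, or they contain a frame for which the last $k$ vertices include a bad pair or a violation. The chosen vertices can be extended to a uniformly random $(M_0+k)$-set, which proves (a).

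In both cases we have found a graph $F\notin\cP$ at certain positions of the sequence. In the second case, $F$ is determined by the order of the frame, the pattern or pair, and the edges between the two. The number of choices for $F$ and its positions is thus at most
\[
2^{M_0^2}+M_0^{M_0+1}(R+2)\,k^k\,2^{(2\chi+1)Lk}.
\]
The most likely choice proves (b).

For (c), form $\Phi$ by choosing, for each $i$, a random set of $2\chi+1$ new vertices with the set $\sigma_i$. The expected number of edited pairs inside $\Phi$ is $O(e/U^2)$, and the expected number meeting $\Phi$ is $O(e/U)$. So some $\Phi$ is a frame in $H$ and meets $O(e/U)$ edited pairs. Delete the vertices of $G$ that lie in these pairs, and apply Fact~\ref{fact:frame}.
\end{proof}

We can now show that both exponents in Theorem~\ref{thm:upper} are optimal.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For a large prime $p$, we define a system $\cR(p)$ in the notation of Section~\ref{sec:hard}. There is a column color for every triple (kind, constraint or variable, value). There is one row color for probes, and one for the masters of each label. Conflicts between columns and the displaying of labels make sense in any graph with these colors. The patterns are the colored graphs that break one of the following rules.
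\begin{enumerate}[(i)]
\item The rows form an independent set, and so do the columns.
\item No row is adjacent to two conflicting columns.
\item A probe that displays $i$ has no common neighbor with a master of label $i$.
\end{enumerate}
Thus we may take $\chi=2$.

Let $\tau=\eps/(10l)$. We claim that $\cR(p)$ is $(\eps,\lceil\tau^{-2}\rceil,\tau^2/N)$-repairable. The repair only deletes edges. First delete those that break (i), which have measure less than $\tau$. For each row, delete its edges to every column color in which its neighborhood has measure less than $\tau/N$. Do the same, with threshold $\tau$, for the $2l$ colors of kind $3$ that belong to label variables. Next delete every edge $uw$ for which the row $u$ still has a neighbor conflicting with $w$. Each such edge is completed to a violation by a set of vertices of measure at least $\tau/N$, so these edges have measure at most $\tau$.

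Now, for each column, delete its edges to every master color in which its neighborhood has measure less than $\tau/N$. Finally, delete every edge $uw$ such that the probe $u$ displays some $i$ and $w$ still has a master of label $i$ as a neighbor. If these edges have measure $\mu$, then the triples formed by such an edge and such a master have measure at least $\mu\tau/N$. The remaining $\lceil\tau^{-2}\rceil-3$ random vertices include neighbors of $u$ in all $l$ colors needed to display $i$ with probability at least $1/2$. Hence $\mu\le2\tau$. No violation remains, and we have deleted at most $(2l+6)\tau n^2\le\eps n^2$ edges. This proves the claim.

Let $\cP$ be generated by the systems $\cR(p_j)$, where the primes grow so fast that $L_{j+1}\ge p_j$. Write $p=p_j$ and $l=\lceil\log_2p\rceil$, and put $\eps_j=l^{-8}$. For fixed $C$ and large $j$, the number $M_0$ belonging to $\eps_j^C$ is less than $L_{j+1}$. So only the first $j$ systems enter Lemma~\ref{lem:compile}(a), and the parameters of the $j$th serve for all of them. We obtain a removal triple for $\eps_j^C$ with $1/\delta=p\,l^{O(1)}$ and $M,n_0=l^{O(1)}$.

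Give $D$ its natural colors, and let $\Gamma=\Gamma(D,l^2T)$. This graph has $n=O(l^3m)$ vertices. In the low case, parts (a) and (b) of Lemma~\ref{lem:hard} show that $|D|-A$ deletions put $\Gamma$ into $\cP$.

In the high case, assume the conclusion of Lemma~\ref{lem:hard}(c), and let $H\in\cP$ differ from $\Gamma$ in $e$ pairs. We claim that $e\ge|D|-A+\Omega(m^2/l)$. We may suppose that $e\le T^2$. Delete the $O(m/l^2)$ vertices given by Lemma~\ref{lem:compile}(c), and let $D'$ consist of the edges common to $D$ and $H$ between the other vertices. All rows have conflict-free neighborhoods in $D'$, and the total deficit is
\[
A-|D'|\le e-(|D|-A)+O(m^2/l^2).
\]
Remove from $D'$ all edges at the probes that do not display their label. By Lemma~\ref{lem:hard}(a), this multiplies the total deficit by at most $4l/\gamma$. By (ii) and (iii), the result is admissible, so its total deficit is at least $\gamma m^2$. The claim follows.

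The values of $d_\cP(\Gamma)$ in the two cases are thus separated by a gap of $\Omega(l^{-7})>2\eps_j$, and an estimator distinguishes the cases with constant advantage. Only the edges of $D$ at the probes are random, and $m$ can be arbitrarily large. Lemma~\ref{lem:hard}(d) gives $s_\cP(\eps_j)\ge p^2/100$ and $q_\cP(\eps_j)\ge p^3/400$.
\end{proof}

\section{Strict triples do not give a linear bound}\label{sec:strict}

In the last proof, the colors of a violation spell out the label responsible for it. Violations therefore split into many isomorphism types, each of them rare. We now certify conflicts with few colors, and without revealing any label. Each complete bipartite graph of conflicts gets a name consisting of two halves. Equality of the first halves is certified by an edge, and equality of the second halves by common neighbors.

Let $B$ be a large integer, and put
\[
b=\lceil(\log_2B)^2\rceil,\qquad K=2^b,\qquad h=B-\lfloor B/b\rfloor.
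\]
We define a system $\cR'(B)$. Its \emph{main} colors are the $r$ sorts of Section~\ref{sec:hard}; each lies on the row side or on the column side. A \emph{type} is a set of two main colors on the same side, and a \emph{pair of type} $c$ consists of one vertex of each color in $c$. To each type $c$ we assign two sets $I_c$ and $I'_c$, each of $B$ \emph{blocks}, all these sets being disjoint. For each block $t$ there are a \emph{witness} color $Z_t$ and \emph{digit} colors $Q_{t,1},\dots,Q_{t,b}$. There are $b$ further digit colors $Q_{0,1},\dots,Q_{0,b}$. We use the same symbol for a color and for its set of vertices. The rules are as follows.
\begin{enumerate}[(R1)]
\item Each main color is an independent set, and so are the set of all witnesses and the set of all digit vertices.
\item Two digit vertices of the same color have the same main and witness neighbors.
\item Let $q_i\in Q_{t,i}$ and $q'_i\in Q_{0,i}$ for all $i\in[b]$. Then a main vertex $v$ is adjacent to $z\in Z_t$ if and only if the adjacency vector of $v$ to $(q_i)$ equals that of $z$ to $(q'_i)$.
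\item In the bipartite graph between the main vertices and $Z_t$, and in that between the two colors of a type, two vertices from each part never span exactly three edges.
\item A pair of type $c$ that has common neighbors in $Z_t$ for $h$ blocks $t\in I_c$ is adjacent.
\item The two vertices of an adjacent pair of type $c$ have the same neighbors in $Z_t$ for all $t\in I_c$.
\item An adjacent pair of type $c$ that has common neighbors in $Z_t$ for $h$ blocks $t\in I'_c$ has no common main neighbor on the other side.
\end{enumerate}
The patterns are the colored graphs that break a rule and consist only of the vertices involved in it. For (R5) and (R7), we list only those in which the $h$ witnesses are independent, since the others already break (R1). So there are $2^{O(B)}$ patterns, each on at most $B+3$ vertices. There are $O(Bb)$ colors, and we may take $\chi=r+2$.

\begin{lemma}\label{lem:repair}
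Let $B$ be sufficiently large. For every $0<\eps<1$, the system $\cR'(B)$ is $(\eps,B+3,\xi^{3B+10})$-repairable, where $\xi=\eps^2/(8KB^4)$.
\end{lemma}

We postpone the proof and first derive the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
Let $\cP$ be generated by the systems $\cR'(B_j)$, where the $B_j$ grow so fast that $L_{j+1}\ge B_j$. Write $B=B_j$ and put $\eps_j=b^{-7}$. For fixed $C$, the number $M_0$ belonging to $\eps_j^C$ is $\log^{O(1)}B$. So, for large $j$, only the first $j$ systems matter, and they have $L_1,\dots,L_j=O(\log B)$. Since $\log B=o(b)$, Lemmas~\ref{lem:compile}(b) and~\ref{lem:repair} give a strict triple for $\eps_j^C$ with
\[
M,\,n_0=O(B)\qquad\text{and}\qquad\delta=K^{-(3+o(1))B}.
\]
Let $p$ be the largest prime with $N(p)+2\le K^{2h}$. Then $p=K^{(2-o(1))B}$, so it suffices to show that $s_\cP(\eps_j)\ge p^2/100$.

We extend the graph $D$, colored by sorts, to a colored graph $G$. For each type $c$, give distinct \emph{names} in $\FF_K^h\times\FF_K^h$ to the complete bipartite graphs formed by the conflicts of type $c$. Each vertex of the two colors inherits the name of the graph containing it. A vertex in no such graph gets one of two spare names, according to its color. A pair of type $c$ then conflicts if and only if its names agree. Encode each half of the name of $v$ by a Reed--Solomon code of length $B$ and dimension $h$. This gives symbols $w_t(v)\in\FF_K$, indexed by $t\in I_c$ for the first half and by $t\in I'_c$ for the second. Distinct halves agree in fewer than $h$ symbols. For blocks of types that do not involve the color of $v$, set $w_t(v)=0$. We identify $\FF_K$ with $\{0,1\}^b$.

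Let $U=b^2T$, and let $n_{t,a}$ be the number of main vertices with $w_t(v)=a$. Add $U$ vertices of each color $Q_{0,i}$, and $U/B$ vertices of each other digit color. Add $2U/B$ vertices of each color $Z_t$, and give each of them a symbol in $\FF_K$, so that at least $b^2n_{t,a}/B$ of them have the symbol $a$. Apart from $D$, the edges of $G$ are as follows.
\begin{itemize}
\item A main vertex $v$ is joined to all of $Q_{t,i}$ if the $i$th bit of $w_t(v)$ is $1$.
\item A witness is joined to all of $Q_{0,i}$ if the $i$th bit of its symbol is $1$.
\item A main vertex $v$ is joined to the witnesses in $Z_t$ with symbol $w_t(v)$.
\item A pair of type $c$ is adjacent if the first halves of its names agree.
\end{itemize}
Let $\Gamma=\Gamma(G,U)$, which has $O(b^3m)$ vertices. If $D$ is replaced by an admissible subgraph, all seven rules hold. So, in the low case, $|D|-A$ deletions put $\Gamma$ into $\cP$.

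In the high case, assume the conclusion of Lemma~\ref{lem:hard}(c), and let $H\in\cP$ differ from $\Gamma$ in $e\le T^2$ pairs. Call the $O(T/b^2)$ vertices deleted in Lemma~\ref{lem:compile}(c) \emph{lost}. Choose a random vertex $q_{t,i}$ in each digit color, including those with $t=0$. Whenever $n_{t,a}>0$, choose a random witness $z_{t,a}\in Z_t$ with symbol $a$. For a main vertex $v$ and a block $t$, write $z=z_{t,w_t(v)}$. Call $(v,t)$ \emph{spoiled} if one of the vertices $z$, $q_{t,i}$, $q_{0,i}$ is lost, or one of the pairs $vq_{t,i}$, $zq_{0,i}$ is edited.

In expectation, a lost vertex spoils $O(B/b^2)$ pairs $(v,t)$, and an edited pair spoils $O(B/U)$ of them. So we can fix the choices so that $O(BT/b^2)$ pairs are spoiled. Discard the main vertices that are lost or have more than $(B-h)/2$ spoiled blocks. There are $O(T/b)$ of these.

If $v$ remains and $(v,t)$ is not spoiled, then (R3) forces the edge $vz_{t,w_t(v)}$ in $H$. A remaining conflicting pair of type $c$ therefore has common witnesses in at least $h$ blocks of $I_c$ and at least $h$ blocks of $I'_c$. By (R5) it is adjacent, and by (R7) it has no remaining common neighbor on the other side. So the edges common to $D$ and $H$ between remaining vertices form an admissible graph. It follows that
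\[
e\ge|D|-A+\gamma m^2-O(m^2/b).
\]
The gap between the two cases is thus $\Omega(b^{-6})>2\eps_j$. Apart from the edges of $D$ at the probes, $\Gamma$ is determined by the labels of the probes. Lemma~\ref{lem:hard}(d) gives $s_\cP(\eps_j)\ge p^2/100$.
\end{proof}

In an arbitrary input some colors may be absent, and then (R3) and (R5) may force nothing. Rule (R4) keeps the graph under control in that situation, through the following fact. A \emph{rectangle} is a product of two vertex sets.

\begin{fact}\label{fact:rect}
Let $P\subseteq X\times Y$ be a bipartite graph, and let $\pi$ be the measure of the quadruples in $X^2\times Y^2$ that span exactly three edges. For every $\tau>0$ there are at most $1/\tau$ vertex-disjoint rectangles $X_i\times Y_i$ with the following properties. Among the pairs meeting $\bigcup_i(X_i\cup Y_i)$, the graph $P$ differs from the union of the rectangles in measure at most $\pi/\tau^2$. The other edges of $P$ have measure at most $3\tau$.
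\end{fact}

\begin{proof}
Repeat the following while the remaining edges have measure more than $3\tau$. The edges both of whose ends have neighborhoods of measure at least $\tau$ have measure at least $\tau$. Choose one, $xy$, for which the pairs $(x',y')$ completing it to a quadruple with three edges have measure at most $\pi/\tau$. Let $X_i$ and $Y_i$ be the remaining neighborhoods of $y$ and $x$. Every non-edge in $X_i\times Y_i$ is such a pair, and so is every remaining edge with exactly one end in $X_i\cup Y_i$. Remove $X_i\cup Y_i$. The process ends after at most $1/\tau$ steps.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:repair}]
Put $\tau=\eps/B^2$, so that $\xi=\tau^2/(8K)$, and put $\delta=\xi^{3B+10}$. Let $G$ be a partly colored graph that satisfies the hypothesis of repairability. Unless we say otherwise, adjacency and violations refer to the original graph $G$. We first delete the edges that break (R1), which have measure less than $\delta$. We then repair the other edges in three stages.

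\smallskip\noindent\emph{Digits and witnesses.}
Uncolor every digit color of measure less than $\tau$, and choose a random representative in each of the others. Call a block $t$ \emph{readable} if all the colors $Q_{t,i}$ and $Q_{0,i}$ remain. The pairs formed by a digit vertex and a main or witness vertex, on which the digit vertex disagrees with its representative, have expected measure at most $\delta/\tau$. The pairs $(v,z)$ that break (R3) together with the representatives have expected measure at most $\delta/\tau^{2b}$. Fix representatives for which these two sets have total measure at most $\xi^B$. Give every digit vertex the main and witness neighbors of its representative. Now (R2) holds.

For each block $t$ we define vertex-disjoint rectangles $X_{t,a}\times Z_{t,a}$ between the main vertices and $Z_t$. If $t$ is readable, then $X_{t,a}$ and $Z_{t,a}$ consist of the vertices whose adjacency vector to the relevant representatives is $a\in\{0,1\}^b$. Otherwise we take the rectangles from Fact~\ref{fact:rect}, where $\pi\le\delta$ by (R4). In both cases, the rectangles describe the pairs that meet them up to an error of measure $\xi^B$, and the other edges between the main vertices and $Z_t$ have measure at most $3\tau$.

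Uncolor each set $Z_{t,a}$ of measure less than $4\xi$. For a main vertex $v$, put $\ell_t(v)=a$ if $v\in X_{t,a}$ and $Z_{t,a}$ survives, and put $\ell_t(v)=\bot$ otherwise. The number of rectangles, and the number of values of $\ell_t$, are at most $2K/\tau=\tau/(4\xi)$. In particular, we have uncolored a set of measure at most $\tau$ for each block. Redefine the neighborhood of $v$ in $Z_t$ to be $Z_{t,\ell_t(v)}$, where $Z_{t,\bot}=\emptyset$. Now (R3) holds, and so does (R4) for the witnesses.

Uncolor every main vertex whose old and new neighborhoods, within the surviving sets $Z_{t,a}$ of some block $t$, differ in measure more than $\xi$. These vertices have measure $O(B\xi^{B-1})\le\tau$. Any two remaining main vertices $v$ and $v'$ have the following properties in $G$.
\begin{enumerate}[(W1)]
\item If $\ell_t(v)\ne\ell_t(v')$, then the witnesses in $Z_t$ adjacent to exactly one of $v$ and $v'$ have measure at least $2\xi$.
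\item If $\ell_t(v)=\ell_t(v')\ne\bot$ for $h$ given blocks, then the independent $h$-tuples of common neighbors, one from each of these colors $Z_t$, have measure at least $\xi^B$.
\end{enumerate}
For (W2), note that the common neighbors in each of these colors have measure at least $2\xi$. A random transversal of these sets contains an edge with probability at most $h^2\delta/\xi^2\le1/2$, and $(2\xi)^h/2\ge\xi^B$.

\smallskip\noindent\emph{Edges within a side.}
Consider a type $c$, and put $\ell(v)=(\ell_t(v))_{t\in I_c}$. Call $v$ \emph{full} if at least $h$ entries of $\ell(v)$ differ from $\bot$. Call a pair $vv'$ of type $c$ \emph{linked} if $\ell(v)$ and $\ell(v')$ agree in at least $h$ entries other than $\bot$. By (R5) and (W2), the linked non-adjacent pairs have measure at most $\delta\xi^{-B}=\xi^{2B+10}$. By (R6) and (W1), the same bound holds for the adjacent pairs with $\ell(v)\ne\ell(v')$. So the linked pairs with $\ell(v)\ne\ell(v')$ have measure at most $2\xi^{2B+10}$.

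Split each of the two colors into classes according to $\ell$, and uncolor the classes of measure less than $\xi^B$. We do this for all types simultaneously. For each type, the uncolored vertices have measure at most $2(\tau/4)^B\le\tau$. Two surviving classes of different colors span pairs of measure at least $\xi^{2B}$, as measured before this uncoloring. Hence every remaining linked pair has $\ell(v)=\ell(v')$.

Apply Fact~\ref{fact:rect} to the edges of type $c$ between the remaining vertices that are not full. We now form \emph{groups}. Full vertices are in the same group if they have the same $\ell$. Other vertices are in the same group if they have the same $\ell$ and belong to the same rectangle; those in no rectangle belong to no group. Redefine a pair of type $c$ to be adjacent exactly when it lies in one group. Then (R4), (R5) and (R6) hold. The deleted edges have measure $O(\tau)$, and the added edges have measure at most
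\begin{equation}\label{eq:added}
\xi^{2B+10}+\delta/\tau^2\le2\xi^{2B+10}.
\end{equation}

\smallskip\noindent\emph{Edges between the sides.}
It remains to enforce (R7). We treat the types one after another, and only delete edges between rows and columns, which cannot break a rule. For a type $c$, split the groups into \emph{parts} according to color and to $\ell'(v)=(\ell_t(v))_{t\in I'_c}$. There are at most $(4/\tau)(\tau/(4\xi))^{2B}\le\tau\xi^{-2B}$ parts. Say that two parts \emph{clash} if they lie in the same group, have different colors, and their vectors $\ell'$ agree in at least $h$ entries other than $\bot$.

For each main vertex $u$ on the other side, delete its edges to every part in which its current neighborhood has measure less than $\xi^{2B}$. These edges have total measure at most $\tau$. Call a remaining edge $uv$ \emph{bad} if $u$ still has a neighbor $v'$ in a part that clashes with the part of $v$.

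Suppose that the bad edges have measure at least $\tau$. Then the triples $(u,v,v')$ as above have measure at least $\tau\xi^{2B}$. By~\eqref{eq:added}, those in which $vv'$ is an edge of $G$ have measure at least $\xi^{2B+1}$. By (W2), they extend to violations of (R7) in $G$ of measure at least $\xi^{3B+1}>\delta$, a contradiction. So the bad edges have measure less than $\tau$. We delete them, and (R7) holds for the type $c$.

\smallskip
No violation remains. Altogether, the uncolored vertices and the edited pairs have measure $O(Bb\tau)$, which is at most $\eps$ for large $B$.
\end{proof}

\end{document}
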